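\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate,tikz}
\usepackage{hyperref}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
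\renewcommand{\theequation}{\thetheorem}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}

\title{Conformal blocks for conformal nets of infinite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartels, Douglas, and Henriques associated Hilbert spaces of conformal blocks to a conformal net of finite index. We remove the finiteness assumption for all surfaces without closed components. Every conformal net gives projective unitary representations of the extended mapping class groups of these surfaces, and these factorize along intervals. For every positive energy net, strongly additive or not, we prove that the Hilbert space of an annulus is the standard form of the von Neumann algebra of a circle, and we deduce factorization along circles. Capping off a circle by Connes fusion is possible only when the index is finite. We also show that the braiding of any positive energy net is non-degenerate.
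\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Conformal blocks and the finiteness condition}
A chiral conformal field theory should assign to each surface a space of conformal blocks, which carries a projective action of the mapping class group and can be computed by cutting the surface into pieces. Bartels, Douglas, and Henriques \cite{BDH2} constructed such spaces from a conformal net $\cala$ of finite index. Their Hilbert space $V(\Sigma)$ is a Connes fusion of vacuum sectors, one for each cell of a decomposition of $\Sigma$, and it factorizes along circles and along intervals.

The finiteness of the index is used in two essential ways. Some cells are attached along their entire boundary, so the vacuum sector has to be a module over the von Neumann algebra $\cala(S)$ of a circle. Moreover, factorization along circles rests on the formula
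\[
V(S\times[0,1])\,\cong\,{\bigoplus}_\lambda\, H_\lambda\otimes\overline{H_\lambda},
\]
which goes back to Kawahigashi, Longo, and M\"uger \cite{KLM}, and in which the sum runs over the finitely many irreducible sectors. The Heisenberg nets and the Virasoro nets with $c\ge1$ are not covered. The purpose of this paper is to treat arbitrary nets.

Two definitions of conformal net are in use. \emph{Positive energy nets} are the usual diffeomorphism covariant nets on $S^1$; we do not assume that they are strongly additive. The \emph{coordinate-free nets} of \cite{BDH1,BDH2} are strongly additive, but need not have positive energy. By a \emph{conformal net} we mean an irreducible net of either kind.

\subsection*{Earlier constructions}
For strongly rational vertex operator algebras, Damiolini and Woike \cite{DW} proved that conformal blocks form a modular functor. M\"uller and Woike \cite{MW1,MW2} have algebraic constructions that go beyond rigidity and finiteness. For the Virasoro algebra with $c>25$, Baverez, Guillarmou, Kupiainen, Rhodes, and Xie \cite{BGKRX} obtained projective unitary mapping class group representations from Liouville theory.

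For arbitrary positive energy nets, the results that we know of concern genus zero. Mar\'in-Salvador \cite{MS} constructed the balanced structure on the category of sectors, and Henriques and Tener \cite{HT} constructed a genus zero functorial field theory on the vacuum sector. (They also announce a construction of full conformal field theories, which we have not seen.) The work closest to ours is that of Gui \cite{Gui}. Building on \cite{LX}, he takes the Connes fusion that we call the Hilbert space of the annulus as the state space of a closed string, and proves Haag duality for a two-dimensional net acting on it.

\subsection*{Surfaces with smooth boundary}
A \emph{surface} will be a compact oriented topological surface \emph{without closed components}, with a smooth structure on its boundary. Homeomorphisms are required to be smooth on the boundary, and to either preserve or reverse the orientation. Isotopies are relative to the boundary.

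\begin{introthm}\label{thm:A}
Every conformal net $\cala$ associates to every surface $\Sigma$ a $\dd\Sigma$-sector $V(\Sigma)$, well defined up to a unitary that is canonical up to phase. A disc is sent to the vacuum sector. Isotopy classes of homeomorphisms act continuously and functorially by projective unitaries or antiunitaries, compatibly with the sector structures.
\end{introthm}

\subsection*{The annulus}
As in \cite{BDH2}, let $\cala(S)$ be the von Neumann algebra generated on $V(S\times[0,1])$ by the algebras of the intervals of $S\times\{0\}$. Our central result replaces the formula of Kawahigashi, Longo, and M\"uger.

\begin{introthm}\label{thm:B}
For every positive energy net, there is a unitary isomorphism of $S\sqcup\bar S$-sectors
\[
V(S\times[0,1])\,\cong\,L^2\cala(S).
\]
In particular, the algebras of the two boundary circles are each other's commutants. The algebra $\cala(S)$ is semifinite.
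\end{introthm}

This is a Plancherel theorem. Over the type I part of $\cala(S)$, it writes the annulus as a direct integral of the sectors $H_\lambda\otimes\overline{H_\lambda}$, each with multiplicity one. It also implies that the operators $e^{2\pi iL_0}$ of the two boundary circles coincide (Corollary~\ref{cor:semifinite}), which answers the problem posed in \cite[Sec.~1.4]{Gui}.

\subsection*{Factorization along circles and along intervals}
For a compact 1-manifold $M$, let $\cala(M)$ be the spatial tensor product of the algebras of its components. Call $M\subset\dd\Sigma$ \emph{admissible} if every component of $\Sigma$ has a boundary point outside $M$.

\begin{introthm}\label{thm:C}
Let the surface $\Sigma=\Sigma_1\cup_M\Sigma_2$ be glued from two surfaces along a compact 1-manifold $M$, with compatible smooth structures as in \cite{BDH2}. If $M$ contains a circle, assume that $\cala$ has positive energy.
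\begin{enumerate}[(i)]
\item If $M$ is admissible in $\Sigma_i$, then $V(\Sigma_i)$ is a normal $\cala(M)$-module.
\item Whenever both $V(\Sigma_i)$ are normal $\cala(M)$-modules, there is a unitary
\[
V(\Sigma)\,\cong\,V(\Sigma_1)\boxtimes_{\cala(M)}V(\Sigma_2)
\]
that respects the remaining boundary actions. For admissible gluings, these unitaries are well defined and associative up to phase.
\item For a positive energy net, the Hilbert space of a disc $\ID$ is a normal $\cala(\dd\ID)$-module if and only if the index is finite.
\end{enumerate}
\end{introthm}

Thus, for positive energy nets, the factorization formula holds whenever both of its sides are defined. By (iii), the unrestricted factorization theorem of \cite{BDH2} does not extend to any positive energy net of infinite index, and we attach no Hilbert space to a closed surface. One case is left open: we do not prove Theorem~\ref{thm:B}, or factorization along circles, for coordinate-free nets that have neither positive energy nor finite index.

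\subsection*{Modularity}
The modularity theorem of \cite{KLM}, reproved in \cite{BDH2}, says that a net of finite index has no non-trivial transparent sectors. In this form it needs no finiteness.

\begin{introthm}\label{thm:D}
Every transparent sector of a positive energy net is a multiple of the vacuum sector.
\end{introthm}

\subsection*{Methods}
We cut surfaces only along disjoint arcs, so that no interior vertices occur. This is the usual procedure in open topological field theory \cite{Cos,MW1}, and independence of the arcs is proved by Hatcher's surgery argument \cite{Hat}. For Theorem~\ref{thm:B}, we use the pair-of-pants to define a convolution product on the annulus, in analogy with the Hilbert algebra of a locally compact group. The role of Haar measure is played by an operator valued weight for the two-interval inclusion. It comes from the geometric modular flow of product states, which was used in the finite index case by Kawahigashi and Longo \cite{KL}. Such operator valued weights were considered by Weiner \cite[Sec.~4.3]{Wei}.

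\section{Conformal nets}\label{sec:nets}

Intervals and circles are compact, smooth, and oriented, and $I'$ denotes the closure of the complement of an interval $I$ in a circle. A positive energy net can be evaluated on abstract intervals; see \cite[Sec.~4]{BDH1}, and \cite[Sec.~2.2]{HT} for the case without strong additivity. So a conformal net of either kind assigns a factor $\cala(I)$ to each interval, and a vacuum sector $H_0(S)$ to each circle. For a finite disjoint union of intervals $E$, we write $\cala(E)$ for the spatial tensor product. A \emph{sector} on a closed 1-manifold is a separable Hilbert space with compatible normal actions of all these algebras. We use the following properties.
\begin{enumerate}[(N1)]
\item $\cala(I)$ is generated by the algebras of any family of subintervals whose interiors cover $\inte I$.
\item For a disjoint union of intervals $E\subset S$, the algebra $\cala(E)$ acts normally on $H_0(S)$.
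\item A diffeomorphism $f$ between circles is implemented by a unitary or antiunitary $H_0(f)$, unique up to phase. If $f$ is supported in a fixed subinterval of $\inte I$, then $H_0(f)$ lies in $\cala(I)$ and, up to phase, depends continuously on $f$. We call such elements \emph{local unitaries}.
\item If $j$ is an orientation reversing involution of $S$ that fixes $\dd I$, then $H_0(S)\cong L^2\cala(I)$ as bimodules, where $\cala(I')$ acts on the right by means of $j$. In particular, $\cala(I)$ and $\cala(I')$ are each other's commutants, and they generate $\bfB(H_0(S))$.
\end{enumerate}
For coordinate-free nets, see \cite[Secs.~1, 2]{BDH1}. For positive energy nets, (N1) is additivity \cite{FJ}, (N2) is the split property \cite{MTW}, and (N3), (N4) follow from covariance and the Bisognano--Wichmann theorem \cite{BGL,GF}.

We also use \emph{graph fusion} \cite[App.~A]{BDH2}. Its input is a finite graph without loops, a von Neumann algebra for each edge, and for each vertex a normal module over the spatial tensor product of the adjacent algebras (or their opposites). Its output is the Connes fusion of all the modules over all the algebras. It is functorial in bounded module maps. It is associative: one may partition the vertices and first fuse within each part. Finally, suppose that each vertex module carries a further algebra, whose tensor product with the edge algebras acts normally. Then the tensor product of these further algebras acts normally on the fusion, as one sees by embedding each module in a multiple of the standard one.

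We use the phrase ``canonical up to phase'' as in \cite[Sec.~2.A]{BDH2}. Equations involving such isomorphisms are understood up to phase. When a family of operators is transported along them, the phase is the same for the whole family.

\section{The Hilbert space associated to a surface}\label{sec:surface}

In this section, $\cala$ is a conformal net of either kind.

\subsection{Dissections}
An \emph{arc} in $\Sigma$ is an embedded interval $\alpha$ that meets $\dd\Sigma$ exactly in its endpoints, together with a smooth structure on the graph $\dd\Sigma\cup\alpha$ extending that of $\dd\Sigma$. By \cite[Def.~1.4]{BDH2}, this means compatible smooth structures on all the intervals in the graph, such that the three legs at each vertex are permuted by a smooth local action of $\mathfrak S_3$. Such structures always exist. Cutting along disjoint arcs produces surfaces with smooth boundary, whose components we call \emph{cells}.

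\begin{definition}
Let $E\subset\dd\Sigma$ be admissible. An \emph{$E$-dissection} is a finite set of disjoint arcs, all missing $E$, such that
\begin{enumerate}[(a)]
\item each cell is a disc, or an annulus whose intersection with $E$ is one of its two boundary circles;
\item each arc separates two different cells, at least one of which is a disc.
\end{enumerate}
A \emph{dissection} is a $\emptyset$-dissection.
\end{definition}

If $E$ contains no circle, then all cells are discs. An $E$-dissection remains one when we add an arc that misses it and misses $E$.

\begin{lemma}\label{lem:poset}
The poset of $E$-dissections is non-empty and weakly contractible.
\end{lemma}

\begin{proof}
Join the circles of $E$ by disjoint paths to boundary points outside $E$, and cut off a regular neighborhood of each circle together with its path. Cut the rest into discs by arcs that end in $\dd\Sigma\setminus E$. Doubling every arc gives an $E$-dissection.

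Let $\mathcal P$ be a finite subposet, and let $A$ be the set of arcs that occur in it. We must contract $\mathcal P$ within the whole poset. Let $\alpha\in A$, and let $Z$ consist of one or two new arcs which, together with $\alpha$, cut off a disc $R$. Assume that $R$ misses $E$, and misses every arc of $A$ that is disjoint from $\alpha$. For $X\in\mathcal P$ containing $\alpha$, put
\[
X^+:=X\cup Z,\qquad X^-:=X^+\setminus\{\alpha\},
\]
and put $X^\pm:=X$ otherwise. Passing from $X$ to $X^-$ removes $R$ from the cell on one side of $\alpha$ and adds it to the cell on the other side. Hence $X^-$ is an $E$-dissection. Both assignments preserve the order, and $X\le X^+\ge X^-$. Up to homotopy, we may therefore replace $\alpha$ by $Z$.

Fix an auxiliary smooth structure on $\Sigma$. Replacing the arcs one at a time by nearby parallel copies, we may assume that they are smooth and in general position. Pick an $E$-dissection $B$ by smooth arcs, in general position with respect to $A$. If some $\beta\in B$ meets an arc of $A$, follow $\beta$ from an endpoint to its first intersection, say with $\alpha$. Call this segment $\gamma$. Let $R$ be a thin neighborhood of $\alpha\cup\gamma$, taken on the side of $\alpha$ that contains $\gamma$. The resulting two arcs $Z$ have fewer intersections with $B$ than $\alpha$ has. After finitely many replacements, all arcs miss $B$. Then $X\le X\cup B\ge B$ is a contraction.
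\end{proof}

\subsection{The construction}
Suppose that a disc $\ID$ is glued to a surface $W$ along an interval $\alpha$. Near each end of $\alpha$, one of the transpositions in $\mathfrak S_3$ exchanges $\alpha$ with the rest of $\dd\ID$ and fixes the third leg pointwise. Extend these germs to an orientation reversing involution $j$ of $\dd\ID$. Then
\begin{equation}\label{eq:phi}
\varphi_\ID:=j|_\alpha\cup\mathrm{id}\,:\,\dd W\to\dd(W\cup\ID)
\end{equation}
is a diffeomorphism, and (N4) identifies $H_0(\dd\ID)$ with $L^2\cala(\alpha)$.

\begin{lemma}\label{lem:discs}
If an arc $\alpha$ cuts a disc $\ID$ into $\ID_1$ and $\ID_2$, then there is a unitary
\[
H_0(\dd\ID_1)\boxtimes_{\cala(\alpha)}H_0(\dd\ID_2)\to H_0(\dd\ID),
\]
unique up to phase, that intertwines the two algebras $\cala(\ID_i\cap\dd\ID)$. If $\ID$ is cut by two disjoint arcs, then the two ways of composing such unitaries agree.
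\end{lemma}

\begin{proof}
Cancel the factor $H_0(\dd\ID_1)=L^2\cala(\alpha)$ and apply $H_0(\varphi_{\ID_1})$. This gives the unitary. It is unique because the two algebras act irreducibly, by (N4).

Two disjoint arcs cut $\ID$ into a chain $\ID_1,\ID_2,\ID_3$. By uniqueness, each of the four unitaries involved can be computed by cancelling $\ID_1$ or $\ID_3$. Cancellation is natural in module maps. Both composites therefore consist of cancelling the two outer factors and then implementing the diffeomorphism $\dd\ID_2\to\dd\ID$ that is $\varphi_{\ID_1}$ on one arc, $\varphi_{\ID_3}$ on the other, and the identity elsewhere.
\end{proof}

The following is the precise form of Theorem~\ref{thm:A}.

\begin{maintheorem}\label{thm:main}
There is a $\dd\Sigma$-sector $V(\Sigma)$ for every surface $\Sigma$, well defined up to canonical-up-to-phase unitary isomorphism, with $V(\ID)=H_0(\dd\ID)$. A homeomorphism $f$ induces a unitary or antiunitary $V(f)$ that implements $\cala(f)$ on the algebras of intervals. Up to phase, $V(f\circ g)=V(f)V(g)$, and $V(f)$ depends only on the isotopy class of $f$, and continuously so.

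If $f$ is supported in a half-disc that meets $\dd\Sigma$ inside $\inte I$, then $V(f)$ is the local unitary of $\cala(I)$ that implements $f|_I$.
\end{maintheorem}

\begin{proof}
For a dissection $X$, let $V(\Sigma;X)$ be the graph fusion of the vacuum sectors of the cells over the algebras of the arcs. It is defined by (N2) and condition (b). For $X\le Y$, erase the arcs of $Y\setminus X$ one at a time. Lemma~\ref{lem:discs} and the associativity of graph fusion give a unitary $V(\Sigma;Y)\to V(\Sigma;X)$. Two consecutive erasures commute: either they take place in different cells, or the second part of that lemma applies. So the unitary does not depend on the order, and these unitaries compose correctly. Since the poset of dissections is connected and simply connected, they identify all the spaces $V(\Sigma;X)$, canonically up to phase. This defines $V(\Sigma)$.

Let $E\subset\dd\Sigma$ be a disjoint union of intervals. Then $\cala(E)$ acts normally on $V(\Sigma;X)$ for every $E$-dissection $X$, and erasing an arc of $X$ respects the action. The poset of $E$-dissections is connected, so $\cala(E)$ acts on $V(\Sigma)$. These actions are compatible with inclusions and form a sector.

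A homeomorphism $f$ carries a dissection $X$ to a dissection $fX$, and the maps $H_0(f|_{\dd\ID})$ fuse to a map between the corresponding Hilbert spaces. By the uniqueness in Lemma~\ref{lem:discs}, this commutes with erasing arcs. We obtain $V(f)$, its equivariance, and its functoriality. The last assertion of the theorem follows by using a dissection that misses the half-disc.

For isotopy invariance, it is enough to treat a homeomorphism $f$ that fixes $\dd\Sigma$ pointwise and is close to the identity. Fix a dissection $X$ and disjoint rectangular neighborhoods of its arcs. For $f$ close enough to the identity, each $f(\alpha)$ stays in its rectangle and away from the two sides. By the Schoenflies theorem, there is a homeomorphism $g$ that is supported in the rectangles, fixes their boundaries, and agrees with $f$ on $X$. Computing with $X$ gives $V(g^{-1}f)=1$. Computing with the dissection formed by the sides of the rectangles gives $V(g)=1$.

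As in \cite{BDH2}, the group of isotopy classes is topologized so that restriction to the boundary is a local homeomorphism. Near the identity, its elements are products of homeomorphisms supported in fixed half-discs, with continuously varying boundary values. Continuity now follows from (N3).
\end{proof}

We shall often use the following consequence. A homeomorphism of an annulus that is the identity on one boundary circle is isotopic to a product of homeomorphisms supported in half-discs at the other circle. Hence
\begin{equation}\label{eq:inner}
\text{it acts by a product of local unitaries of that other circle.}
\end{equation}

\subsection{Factorization along intervals}

\begin{theorem}\label{thm:intervals}
Let finitely many disjoint arcs cut $\Sigma$ into surfaces $\Sigma_v$, possibly disconnected, so that the two sides of each arc lie in different $\Sigma_v$. Then $V(\Sigma)$ is isomorphic, canonically up to phase, to the graph fusion of the $V(\Sigma_v)$ over the algebras of the arcs. The isomorphism intertwines $\cala(I)$ for every interval $I\subset\Sigma_v\cap\dd\Sigma$. It is natural for homeomorphisms and compatible with further cutting.
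\end{theorem}

\begin{proof}
Let $F_v\subset\dd\Sigma_v$ be the union of the adjacent arcs, and choose $F_v$-dissections of the $\Sigma_v$. Together with the given arcs, they form a dissection of $\Sigma$, and the isomorphism is the associativity of graph fusion. It commutes with erasing an arc inside some $\Sigma_v$, so it is independent of the choices by Lemma~\ref{lem:poset}. If $I$ misses $F_v$, equivariance follows by choosing dissections that miss $I$. The general case follows from (N1). Naturality is clear. For further cutting, choose dissections that contain the additional arcs.
\end{proof}

\begin{remark}
When the index is finite, the construction of \cite{BDH2} has the same value on discs and also factorizes along intervals. It therefore agrees with ours on surfaces without closed components.
\end{remark}

\begin{lemma}\label{lem:absorb}
Let $\Sigma=W\cup_\alpha\ID$ be as in \eqref{eq:phi}. Let $f:W\to\Sigma$ be a homeomorphism that extends $\varphi_\ID$ and is the identity outside a half-disc around $\alpha$. Then $V(f)$ is the composite
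\[
V(W)\,\cong\,V(W)\boxtimes_{\cala(\alpha)}L^2\cala(\alpha)\,\cong\,V(W)\boxtimes_{\cala(\alpha)}V(\ID)\,\cong\,V(\Sigma).
\]
\end{lemma}

\begin{proof}
Use a dissection of $W$ that misses the half-disc. On the cell containing $\alpha$, the claim is the formula in the proof of Lemma~\ref{lem:discs}.
\end{proof}

\subsection{The algebra associated to a circle}
Besides $\cala(S)$, we need the algebra $\tilde\cala(S)$ of all operators on $V(S\times[0,1])$ that commute with the algebras of the intervals of $S\times\{1\}$. It contains $\cala(S)$. If $C$ is any annulus with $S$ as a boundary circle, then a homeomorphism $S\times[0,1]\to C$ that is the identity on $S$ makes $\tilde\cala(S)$ act on $V(C)$. By \eqref{eq:inner}, this action does not depend on the homeomorphism. Put $\tilde\cala(I):=\cala(I)$ for intervals, and extend $\tilde\cala$ to disjoint unions by tensor products.

\begin{proposition}\label{prop:action}
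If $E\subset\dd\Sigma$ is admissible, then the sector structure of $V(\Sigma)$ extends canonically to a normal action of $\tilde\cala(E)$, and hence of $\cala(E)$.
\end{proposition}

\begin{proof}
Choose an $E$-dissection, and write $V(\Sigma)$ as the graph fusion of the Hilbert spaces of its cells. Consider an annular cell $C$, with $C\cap E=S$. The union $F$ of its arcs lies in the interior of an interval $I$ of its other boundary circle. As an $\cala(I)$-module, $V(C)$ embeds in a multiple of the vacuum sector. Then $\tilde\cala(S)$ lies in a corner of $\cala(I')\,\bar\otimes\,\bfB(\ell^2)$, and so $\tilde\cala(S)\,\bar\otimes\,\cala(F)$ acts normally by (N2). It follows that $\tilde\cala(E)$ acts normally on the fusion.

Adding an arc inside $C$ splits it into a smaller annulus and a disc. By Lemma~\ref{lem:absorb}, the two annuli define the same action. Adding an arc inside a disc changes nothing either. By Lemma~\ref{lem:poset}, the action is independent of the dissection.
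\end{proof}

This proves Theorem~\ref{thm:C}(i).

\subsection{Local operators}
Let $\Sigma=W\cup_FR$ and $\Sigma'=W'\cup_FR$, where $F$ is a disjoint union of intervals. We call $W$ a \emph{piece} of $\Sigma$, and $F$ its \emph{frontier}. By Theorem~\ref{thm:intervals}, an $\cala(F)$-linear map $V(W)\to V(W')$ has an \emph{extension} $V(\Sigma)\to V(\Sigma')$. We say that the extension is \emph{supported} in that piece. The following rules hold.
\begin{enumerate}[(L1)]
\item Extension is transitive, natural for homeomorphisms, and compatible with products and adjoints. If the ranges of a family of maps span a dense subspace, then so do the ranges of their extensions.
\item Maps that are supported in disjoint pieces commute.
\item An extension intertwines $\cala(I)$ for every interval $I\subset R\cap\dd\Sigma$. It intertwines $\tilde\cala(S)$ for every circle $S\subset R\cap\dd\Sigma$ such that $S\cup F$ is admissible in $R$.
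\item If $R$ consists of discs, each attached along a single interval, then every $\cala(R\cap\dd\Sigma)$-linear map $V(\Sigma)\to V(\Sigma')$ is an extension.
\end{enumerate}
The first two rules, and the first half of the third, follow from Theorem~\ref{thm:intervals} and the functoriality and normality of fusion. For the second half of (L3), compute the action of $\tilde\cala(S)$ with an annular cell inside $R$. For (L4), note that $V(R)=L^2\cala(F)$, and that cancelling this factor turns the action of $\cala(R\cap\dd\Sigma)$ into that of $\cala(F)$.

\section{The Hilbert space associated to an annulus}\label{sec:annulus}

From now on, $\cala$ is a positive energy net. All our assertions are clear for the trivial net, so we assume that the $\cala(I)$ are of type III. We write $H_0=H_0(S^1)$, with vacuum vector $\Omega$ and vacuum state $\omega$. By the Reeh--Schlieder theorem, $\Omega$ is cyclic for the algebra of every interval. Let $G$ be the universal cover of the M\"obius group. For an interval $K\subset S^1$, let $\delta_K$ be its dilation group and $j_K$ its reflection. From now on, $I$ is the upper half circle, and $j=j_I$.

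\subsection{Weights on the two-interval inclusion}
Let $p:\tilde S\to S^1$ be the connected double cover, and let $a$ be a disc with boundary $\tilde S$. For an interval $K\subset S^1$, consider the factors
\[
\caln_K:=\cala(p^{-1}K)\,\subset\,\calm_K:=(\caln_{K'})'
\]
on $V(a)$. The map $p$ identifies $\caln_K$ with $\cala(K)\,\bar\otimes\,\cala(K)$. Let $\varphi_K$ be the state $\omega\otimes\omega$.

The group $G$ acts on $\tilde S$, and its projective action on $V(a)$ lifts to a unitary representation $U$. The generator of rotations is $L_0/2$ plus a constant, so $U$ has positive energy. Define $D_K$ by $D_K^{it}=U(\delta_K(-2\pi t))$. By the Bisognano--Wichmann theorem, $D_K^{it}$ implements $\sigma_t^{\varphi_K}$ on $\caln_K$ and $\sigma_{-t}^{\varphi_{K'}}$ on $\caln_{K'}$.

We use two theorems on weights; all weights are normal, faithful, and semifinite. By Connes \cite{Con}, a one-parameter unitary group that implements $\sigma^\psi_{-t}$ on $\calm'$ has the form $(d\chi/d\psi)^{it}$ for a unique weight $\chi$ on $\calm$, and it implements $\sigma^\chi_t$. By Haagerup \cite{Haa}, if $\sigma^\chi$ restricts to $\sigma^\varphi$ on a subalgebra $\caln$, then $\chi=\varphi\circ T$ for a unique operator valued weight $T$ from $\calm$ to $\caln$. (See also \cite[Ch.~IX]{Tak}.) We obtain $\chi_K$ and $T_K$ with
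\[
d\chi_K/d\varphi_{K'}=D_K,\qquad \chi_K=\varphi_K\circ T_K.
\]
They are covariant under $U$. Let $\fn_K$ be the set of $x\in\calm_K$ for which $T_K(x^*x)$ is bounded. It is a $\sigma$-weakly dense left ideal, invariant under the modular group, and $\chi_K(x^*x)<\infty$ on it.

The image of $\fn_K$ under the GNS map $\Lambda_{\chi_K}$ is dense. Indeed, the projection onto its orthogonal complement is right multiplication by a projection $e$ in the centralizer of $\chi_K$. Then $\Lambda_{\chi_K}(xe)=0$ for all $x\in\fn_K$, and so $e=0$.

The next lemma is well known in the theory of modular localization \cite{BGL2}.

\begin{lemma}\label{lem:mobius}
If $K\subset I$, then $D_I^{1/2}\supset U(g)D_K^{1/2}$ for some lift $g\in G$ of $j\circ j_K$.
\end{lemma}

\begin{proof}
Moving one endpoint at a time, we may assume that the intervals share an endpoint, which we place at infinity. Say $I=[0,\infty]$ and $K=[s,\infty]$; the other case is symmetric. Translations are given by $U(s)=e^{isP}$ with $P\ge0$, and $D_I^{it}U(s)D_I^{-it}=U(e^{-2\pi t}s)$. The right hand side extends to a bounded analytic function on the strip $-\frac12\le\operatorname{Im}t\le0$. Hence $D_I^{1/2}U(s)\supset U(-s)D_I^{1/2}$. As $D_K=U(s)D_IU(-s)$, this says that $D_I^{1/2}\supset U(-2s)D_K^{1/2}$. Finally, $j\circ j_K$ is translation by $-2s$.
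\end{proof}

\subsection{The standard annulus}
We view $a$ as a band, with \emph{ends} $p^{-1}I$ and \emph{sides} $p^{-1}I'$. Let $b$ be its mirror image, and let $\IA$ be the annulus obtained by gluing $a$ to $b$ along the sides. Identify each of its boundary circles $S_0$, $S_1$ with $S^1$, using $p$ on the end of $a$ and $j\circ p$ on the end of $b$. These identifications preserve the orientations. The smooth structures at the four vertices are given by the angle coordinate. For an interval $K\subset S^1$, the algebra $\calb(K):=\cala(K)\,\bar\otimes\,\cala(K)$ acts on $V(\IA)$ through the copies of $K$ in $S_0$ and $S_1$.

Write $\calm=\calm_I$ and $\chi=\chi_I$. Then
\[
H:=V(\IA)=V(a)\boxtimes_{\caln_{I'}}\overline{V(a)}=L^2\calm .
\]
Let $\Lambda$, $\Delta$, $J$ be the GNS map, modular operator, and modular conjugation of $\chi$. We recall how the last identification is made \cite{Con,Sau}. Let $v:H_0\otimes H_0\to V(a)$ be an $\caln_{I'}$-linear unitary, and let $\eta=v(\Omega\otimes\Omega)$. Since $H_0\otimes H_0=L^2\caln_{I'}$, we get a unitary $v\boxtimes1:V(b)=\overline{V(a)}\to H$. Then $\chi(x^*x)$ is finite if and only if $x^*\eta$ is in the domain of $D_I^{1/2}$, and in that case
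\begin{equation}\label{eq:GNS}
\Lambda(x)=(v\boxtimes1)\,\overline{D_I^{1/2}x^*\eta}.
\end{equation}

The annulus $\IA$ has the following symmetries.
\begin{itemize}
\item The mirror $\mu$ exchanges $a$ and $b$, and acts by $j$ on both circles. We have $V(\mu)=J$.
\item The deck transformation of $\tilde S$ extends to an involution of $a$, whose double $\rho$ exchanges $S_0$ and $S_1$ and respects their parametrizations. It induces an automorphism of $\calm$, also written $\rho$, that preserves $\chi$ and every $\fn_K$ with $K\subset I$. We have $V(\rho)\Lambda(x)=\Lambda(\rho x)$.
\item The operator $\Delta^{it}$ is the value of $V$ on the double of a homeomorphism of $a$ that extends $\delta_I(-2\pi t)$.
\end{itemize}
In each case, the two operators in question induce the same maps on $\calm$ and on $\calm'$. They agree up to phase because $\calm$ is a factor, and we choose the phases accordingly.

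Let $Q_0=\cala(S_0)$ and $Q_1=\cala(S_1)$, acting on $H$. They commute. By \eqref{eq:inner}, the Dehn twist acts by an element of $Q_0\cap Q_1$. Let $\mathcal Z$ be the group generated by this element and the phases. It commutes with $Q_0$ and $Q_1$, and hence with $\Delta^{it}$, which is a product of local unitaries.

For $K\subset\inte I$, cut off from $a$ two discs that meet $\dd a$ in the components of $p^{-1}K'$. What remains is a narrower band $a_K$, whose ends are the two copies of $K$. By (L4), the elements of $\calm_K\subset\calm$ are supported in $a_K$. Let $b_K:=\mu(a_K)$.

The following lemma substitutes for an embedding of sectors $H_0\otimes H_0\to H$. No such embedding exists when the index is infinite, but its product with an element of $\fn_K$ does.

\begin{lemma}\label{lem:key}
Let $K\subset\inte I$ and $x\in\fn_K$. Then $\chi(x^*x)<\infty$, and there is a unique bounded $\calb(K')$-linear map
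\[
L(x):H_0\otimes H_0\to H\qquad\text{with}\qquad L(x)(\Omega\otimes\Omega)=\Lambda(x).
\]
The space $\Lambda(\fn_K)$ is dense in $H$, and $L(x)$ is an isometry for some $x\in\fn_K$.
\end{lemma}

\begin{proof}
As $\caln_{K'}$ is a type III factor, we may take the unitary $v$ in \eqref{eq:GNS} to be $\caln_{K'}$-linear. The same $v$ and $\eta$ then serve for the weight $\chi_K$. So $\zeta_x:=D_K^{1/2}x^*\eta$ is defined, and $x\mapsto\overline{\zeta_x}$ is a GNS map for $\chi_K$. By Lemma~\ref{lem:mobius} and \eqref{eq:GNS}, $\chi(x^*x)$ is finite and
\[
\Lambda(x)=(v\boxtimes1)\,\overline{U(g)\zeta_x}.
\]
In particular, $\Lambda(\fn_K)$ is dense.

Let $n\in\caln_K$ be analytic for the modular group, and let $m=\sigma_{i/2}(n)$. Then
\begin{align*}
\|n\zeta_x\|^2&=\|D_K^{1/2}mx^*\eta\|^2=\varphi_K\big(m\,T_K(x^*x)\,m^*\big)\\
&\le\|T_K(x^*x)\|\,\varphi_K(mm^*)=\|T_K(x^*x)\|\,\varphi_K(n^*n).
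\end{align*}
So the vector functional of $\zeta_x$ on $\caln_K$ is at most $\|T_K(x^*x)\|\,\varphi_K$, with equality if $T_K(x^*x)=1$. Now $g(K)=j(K')$, and $\omega$ is invariant under $g$ and $j$. Hence the vector $\overline{U(g)\zeta_x}\in V(b)$ satisfies the same estimate on the algebra of $(jp)^{-1}K'\subset\dd b$, with respect to $\omega\otimes\omega$.

We claim that $v\boxtimes1$ carries this algebra to $\calb(K')$. Let $a^\circ$ consist of two discs with boundary $S^1$, glued to $b$ along $I'$ in place of $a$. By (L4), the map $v:V(a^\circ)\to V(a)$ is supported in $a_K$. By transitivity and (L3), its extension $V(a^\circ\cup b)\to V(\IA)$ intertwines the algebras of the two boundary intervals outside $a_K$, which are the two copies of $K'$. By Lemma~\ref{lem:absorb}, the identification $V(b)\cong V(a^\circ\cup b)$ is induced by a homeomorphism that is $jp$ on the sides of $b$ and the identity on its ends. It takes $(jp)^{-1}K'$ to those two intervals, compatibly with the parametrizations. This proves the claim.

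We conclude that $\|c\Lambda(x)\|^2\le\|T_K(x^*x)\|\,\|c(\Omega\otimes\Omega)\|^2$ for $c\in\calb(K')$, with equality if $T_K(x^*x)=1$. This defines $L(x)$. Finally, take any non-zero $y\in\fn_K$. In the type III factor $\caln_K$, there is an $n$ with $n^*T_K(y^*y)n=1$. Then $L(yn)$ is an isometry.
\end{proof}

Let $\fn$ be the union of the $\fn_K$ for $K\subset\inte I$, and let $\fn':=J\fn J$. For $x'=JxJ$, put $\Lambda'(x'):=J\Lambda(x)$, and let $L(x')$ be the mirror image of $L(x)$. Given finitely many elements $x\in\fn$ and $x'\in\fn'$, we always take $K\subset\inte I$ so large that they are supported in $a_K$ and $b_K$, and that $L(x)$ and $L(x')$ are linear over $\calb(K')$ and $\calb(jK')$, respectively. We have
\begin{equation}\label{eq:exchange}
x'L(x)=xL(x').
\end{equation}
Indeed, the two sides agree on $\Omega\otimes\Omega$, by the standard identity $JyJ\Lambda(x)=xJ\Lambda(y)$. Both are linear over the algebra $\calb$ of a small interval around $1\in S^1$, for which that vector is cyclic. In the same way, $V(\rho)L(x)$ is $L(\rho x)$ composed with the flip of $H_0\otimes H_0$.

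\subsection{Opening a hole}
Let $S$ be a boundary circle of a surface $\Sigma$, identified with $S^1$, and let $\Sigma^S$ be the result of capping it off. Let $e:a\to\Sigma$ be an orientation preserving embedding that meets $\dd\Sigma$ in the two ends and is smooth there. Assume that it sends the end in $S_0$ identically to $I\subset S$, and the other end to a different boundary circle.

Choose a homeomorphism $f$ from $\IA$ onto a piece of $\Sigma$ that agrees with $e$ near $a_K$ and is the identity $S_0\to S$. We require the frontier of the piece to lie in the image of $\inte K'\subset S_1$. For example, the piece can be a regular neighborhood of $S\cup e(a_K)$. The map $\xi\mapsto L(x)(\Omega\otimes\xi)$ from $V(\IA^{S_0})=H_0$ to $H$ is $\cala(K')$-linear. Transporting it by $f$ and extending, we obtain
\[
L_S(x):V(\Sigma^S)\to V(\Sigma).
\]
In the same way, $x$ itself acts on $V(\Sigma)$.

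\begin{lemma}\label{lem:hole}
These operators do not depend on $f$, and $L_S(x)$ is supported in an arbitrarily thin regular neighborhood of $S\cup e(a_K)$.
\end{lemma}

\begin{proof}
By (L4), the operators on $\IA$ are supported in any regular neighborhood $O$ of $S_0\cup a_K$. Given two choices $f$ and $f'$, take $O$ so thin that $f^{-1}f'$ is defined on $O$ and is the identity on $O\cap\dd\IA$. This embedding extends across the complementary disc to a homeomorphism $k$ of $\IA$ that fixes $\dd\IA$ and $a_K$ pointwise. The complement of $a_K$ is a disc, so $k$ is isotopic to the identity. So is the induced homeomorphism of the disc $\IA^{S_0}$. The claim follows by naturality.
\end{proof}

A choice of $f$ for $K$ also serves for smaller intervals, so we can fix the phases of the $L_S(x)$ consistently for all $x\in\fn$. The same construction applies to the band $b$, and with the roles of $S_0$ and $S_1$ exchanged. Replacing $(e,x)$ by $(e\circ\rho,\rho x)$ does not change the result.

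\subsection{Convolution}
Let $P$ be a pair-of-pants whose boundary circles $P_1,P_2,P_3$ are identified with $S^1$. Embed $a$ as a band from $I\subset P_1$ to $I\subset P_2$, and $b$ as a band from $I'\subset P_2$ to $I'\subset P_3$. In both cases the end in $S_0$ comes first, and the bands meet only in $\dd I\subset P_2$. With $P$ drawn as the complement of three discs in a sphere, the narrower bands look as follows:
\[
\begin{tikzpicture}[scale=.8]
\filldraw[fill=gray!25] (0,-.25) rectangle (6,.25);
\foreach \x/\n in {0/1,3/2,6/3}
{\filldraw[fill=white] (\x,0) circle (.55);\node at (\x,0) {$P_{\n}$};}
\node at (1.5,0) {$a_K$};\node at (4.5,0) {$b_K$};
\end{tikzpicture}
\]
Let $P^i$ be the annulus obtained by capping off $P_i$. Identify each $P^i$ with $\IA$, respecting the parametrizations and matching $S_0$ with the circle of smaller index. For $P^3$ and $P^1$, choose identifications that extend the embeddings of $a$ and $b$. Writing $L_i$ for $L_{P_i}$, we define operators on $H$ by
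\[
\lambda(x,y):=L_2(x)^*L_1(y),\qquad\lambda'(x',y'):=L_2(x')^*L_3(y')
\]
for $x,y\in\fn$ and $x',y'\in\fn'$.

\begin{lemma}\label{lem:conv}
With a suitable phase for $\lambda'$, the following hold.
\begin{enumerate}[(i)]
\item $\lambda(x,y)\in Q_0$ and $\lambda'(x',y')\in Q_1$. Each family has zero common kernel.
\item $\lambda(x,y)\,\Lambda'(x'^*y')=\lambda'(x',y')\,\Lambda(x^*y)$.
\item There are fixed $z,z'\in\mathcal Z$ such that
\[
\lambda(x,y)^*=z\,\lambda(\rho y,\rho x),\qquad\lambda'(x',y')^*=z'\lambda'(\rho y',\rho x').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (iii) we treat $\lambda$; the case of $\lambda'$ is symmetric.

(i) Both $L_1(y)$ and $L_2(x)$ are supported in pieces whose complements are annuli around $P_3$. By (L3), they intertwine $\tilde\cala(P_3)$. So $\lambda(x,y)$ commutes with $\tilde\cala(S_1)$, which by definition is $Q_0'$. By Lemma~\ref{lem:key} and (L1), the ranges of the $L_2(x)$ span a dense subspace of $V(P)$, and some $L_1(y)$ is an isometry. Hence the common kernel is zero.

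(ii) We use three relations, each valid up to a phase that does not depend on the elements. The first is
\[
x'L_2(x)=xL_2(x').
\]
To see it, map $\IA$ onto a regular neighborhood of $a_K\cup P_2\cup b_K$, with $S_1$ going to $P_2$. Near $a_K$ use the given embedding of $a$, and near $b_K$ use the embedding of $b$ composed with $\rho$. This one homeomorphism computes all four operators, so the relation is the extension of \eqref{eq:exchange}. The second relation is
\[
x'L_1(y)=L_1(y)x',\qquad xL_3(y')=L_3(y')x,
\]
and follows from (L2). The third is
\[
L_1(y)\Lambda'(y')=L_3(y')\Lambda(y).
\]
For this, cap off both $P_1$ and $P_3$. The result is a disc with boundary $P_2$, whose Hilbert space contains $\Omega$. Opening the hole $P_3$ sends $\Omega$ to $\Lambda'(y')$, and opening $P_1$ sends it to $\Lambda(y)$. These two operations have disjoint supports, so they commute. Combining the three relations gives
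\begin{align*}
L_2(x)^*L_1(y)\,x'^*\Lambda'(y')&=\big(x'L_2(x)\big)^*L_1(y)\Lambda'(y')\\
&=\big(xL_2(x')\big)^*L_3(y')\Lambda(y)=L_2(x')^*L_3(y')\,x^*\Lambda(y).
\end{align*}

(iii) Cutting $P$ along $a$ leaves an annulus. So there is a homeomorphism $\beta$ of $P$ that acts as $\rho$ on $a$, exchanges $P_1$ and $P_2$ compatibly with their parametrizations, and fixes $P_3$ pointwise. By naturality,
\[
V(\beta)L_1(y)=L_2(\rho y)\,z_1,\qquad V(\beta)L_2(x)=L_1(\rho x)\,z_2,
\]
where $z_1$ and $z_2$ come from the induced maps between $P^1$ and $P^2$. As homeomorphisms of $\IA$, those maps are the identity on the boundary, so $z_1,z_2\in\mathcal Z$. Hence $L_1(y)^*L_2(x)=z_1^*z_2\,\lambda(\rho y,\rho x)$.
\end{proof}

\begin{maintheorem}\label{thm:annulus}
We have $Q_0'=Q_1$. The algebra $Q_0$ is in standard form on $H$, with modular conjugation $zV(\rho)V(\mu)$, and it carries a weight whose modular operator is $\Delta$. For every circle $S$, there is a unitary isomorphism of $S\sqcup\bar S$-sectors
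\[
w:L^2\cala(S)\to V(S\times[0,1]),
\]
natural up to phase for orientation preserving diffeomorphisms.
\end{maintheorem}

\begin{proof}
Let $\mathcal R$ be the set of pairs $(q',\xi')=\big(c\lambda'(x',y'),\,c\Lambda'(x'^*y')\big)$ with $c\in\mathcal Z$. Let $\mathfrak a$ be the set of $q\in Q_0$ for which there is a vector $\Gamma(q)$ satisfying
\[
q\,\xi'=q'\,\Gamma(q)\qquad\text{for all }(q',\xi')\in\mathcal R.
\]
The $q'$ have zero common kernel, so $\Gamma(q)$ is unique. The $\xi'$ span a dense subspace, so $\Gamma$ is injective. The $q'$ commute with $Q_0$, so $\mathfrak a$ is a left ideal and $\Gamma$ is $Q_0$-linear. By Lemma~\ref{lem:conv}, the $*$-algebra $\mathfrak A:=\mathfrak a\cap\mathfrak a^*$ contains every $\lambda(x,y)$, and
\begin{equation}\label{eq:sharp}
\Gamma\big(\lambda(x,y)\big)=\Lambda(x^*y),\qquad\Gamma\big(\lambda(x,y)^*\big)=zV(\rho)J\Delta^{1/2}\Lambda(x^*y).
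\end{equation}
In particular, $\Gamma(\mathfrak A)$ is dense and $\mathfrak A$ acts non-degenerately.

Put $F:=z'V(\rho)J\Delta^{-1/2}$. Let $q'=\lambda'(x',y')$ and $\xi'=\Lambda'(x'^*y')$. By Lemma~\ref{lem:conv}(iii), the pair $(q'^*,F\xi')$ belongs to $\mathcal R$. For $q_1,q_2\in\mathfrak a$, it follows that
\[
\langle\Gamma(q_1^*q_2),\xi'\rangle=\langle\Gamma(q_2),q'\Gamma(q_1)\rangle=\langle q_2F\xi',\Gamma(q_1)\rangle=\langle F\xi',\Gamma(q_2^*q_1)\rangle .
\]
Thus
\begin{equation}\label{eq:flat}
\langle\Gamma(q),\xi'\rangle=\langle F\xi',\Gamma(q^*)\rangle
\end{equation}
holds for $q\in\mathfrak A^2$. For $q\in\mathfrak A$ with $\|q\|\le1$, the elements $q_n=(1-(1-qq^*)^n)\,q$ lie in $\mathfrak A^2$. By $Q_0$-linearity, $\Gamma(q_n)\to\Gamma(q)$ and $\Gamma(q_n^*)\to\Gamma(q^*)$. So \eqref{eq:flat} holds on all of $\mathfrak A$. The involution $\Gamma(q)\mapsto\Gamma(q^*)$ is therefore closable, and $\Gamma(\mathfrak A)$ is a left Hilbert algebra. Let $\mathsf S$ be the closure of the involution.

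The span of the vectors $\Lambda(x^*y)$ is dense, lies in the domain of $\Delta^{1/2}$, and is invariant under $\Delta^{it}$. So it is a core for $\Delta^{1/2}$. Likewise, the $\Lambda'(x'^*y')$ span a core for $\Delta^{-1/2}$. By \eqref{eq:sharp} and \eqref{eq:flat},
\[
zV(\rho)J\Delta^{1/2}\,\subset\,\mathsf S\,\subset\,F^*.
\]
Since $z'$ and $V(\rho)$ commute with $\Delta$, the two outer operators have the same domain. So the inclusions are equalities. The modular operator of our Hilbert algebra is therefore $\Delta$, and its modular conjugation is $J_Q:=zV(\rho)V(\mu)$.

The antiunitary $J_Q$ implements $j:S_0\to S_1$, so $J_QQ_0J_Q=Q_1$. Tomita's theorem \cite[Ch.~VI]{Tak} now gives
\[
\mathfrak A'=J_Q\,\mathfrak A''J_Q\,\subset\,Q_1\,\subset\,Q_0'\,\subset\,\mathfrak A'.
\]
Hence $\mathfrak A''=Q_0$ and $Q_0'=Q_1$. The Hilbert algebra identifies $H$ with $L^2Q_0$, and the right action of $Q_0$ is the action of $Q_1$ by means of $j$.

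Fix a homeomorphism $S^1\times[0,1]\to\IA$ with boundary values $\mathrm{id}$ and $j$. This gives $w$ for $S^1$. If a diffeomorphism $f$ is implemented by a local unitary $u$, then $L^2\cala(f)$ and $V(f\times\mathrm{id})$ both act by $\xi\mapsto u\xi u^*$. Such diffeomorphisms generate all orientation preserving ones. We may therefore transport $w$ to any circle, with a result that is well defined up to phase.
\end{proof}

We fix the topological choices made in this section once and for all, so that $w$ is determined up to phase. The following corollary completes the proof of Theorem~\ref{thm:B}.

\begin{corollary}\label{cor:semifinite}
The algebra $\cala(S)$ is semifinite. On $H$, the operators $e^{2\pi iL_0}$ of $S_0$ and of $S_1$ are equal.
\end{corollary}

\begin{proof}
The homeomorphisms of $\IA$ that are M\"obius on $S_k$ and the identity on the other circle form, up to isotopy, a copy of $G$. Their projective action lifts uniquely to a unitary representation $\pi_k$, with values in $Q_k$ by \eqref{eq:inner}. The modular group $\Ad\Delta^{it}$ of $Q_0$ equals $\Ad\pi_0(\delta_I(-2\pi t))$, so $Q_0$ is semifinite.

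By the uniqueness of lifts, $J_Q\pi_0(g)J_Q=\pi_1(jgj)$. Let $r\in G$ be the rotation by $2\pi$, so that $jrj=r^{-1}$. The unitary $\pi_0(r)$ is central in $Q_0$, and so $J_Q\pi_0(r)J_Q=\pi_0(r)^{-1}$. Hence $\pi_0(r)=\pi_1(r)$.
\end{proof}

\section{Factorization along circles}

\subsection{The gluing isomorphism}
When $M$ contains no circle, Theorem~\ref{thm:C}(ii) is a special case of Theorem~\ref{thm:intervals}, for nets of either kind. Here is the general case.

\begin{maintheorem}\label{thm:circles}
Let $\cala$ have positive energy, and let $\Sigma=\Sigma_1\cup_M\Sigma_2$ be a surface. If $V(\Sigma_1)$ and $V(\Sigma_2)$ are normal $\cala(M)$-modules, then there is a unitary
\[
V(\Sigma_1)\boxtimes_{\cala(M)}V(\Sigma_2)\to V(\Sigma)
\]
that intertwines the algebras of all intervals in $\Sigma_i\cap\dd\Sigma$. If $M$ is admissible in $\Sigma_1$, then it is well defined up to phase.
\end{maintheorem}

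\begin{proof}
Assume first that $M$ is admissible in $\Sigma_1$, and let $S$ be the union of its circles. Choose an $M$-dissection of $\Sigma_1$. Let $C$ be the union of the annular cells and $R$ the union of the others. Pick a homeomorphism $f$ from $S\times[0,1]$ to $C$ that is the identity on $S$. By stretching a collar, $f$ determines an isotopy class of homeomorphisms $\hat f:\Sigma_2\to C\cup_S\Sigma_2$. Using $V(f)$, $w$, and $V(\hat f)$, we get an isomorphism of sectors
\begin{equation}\label{eq:collar}
V(C)\boxtimes_{\cala(S)}V(\Sigma_2)\,\cong\,L^2\cala(S)\boxtimes_{\cala(S)}V(\Sigma_2)\,\cong\,V(\Sigma_2)\,\cong\,V(C\cup_S\Sigma_2).
\end{equation}
By \eqref{eq:inner}, changing $f$ conjugates \eqref{eq:collar} by a product of local unitaries. So \eqref{eq:collar} does not depend on $f$.

By Theorem~\ref{thm:intervals} and the proof of Proposition~\ref{prop:action}, the space $V(\Sigma_1)\boxtimes_{\cala(M)}V(\Sigma_2)$ is the graph fusion of $V(R)$, $V(C)$, and $V(\Sigma_2)$. Apply \eqref{eq:collar} to the last two factors. The surface $R$ is attached to $C\cup_S\Sigma_2$ along intervals, so Theorem~\ref{thm:intervals} identifies the result with $V(\Sigma)$.

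Adding an arc inside $R$ does not change this unitary. Adding an arc inside $C$ writes $C=C'\cup\ID$. Apply Lemma~\ref{lem:absorb} to $C'$ and to $C'\cup_S\Sigma_2$. It shows that \eqref{eq:collar} for $C$ is the fusion of \eqref{eq:collar} for $C'$ with the identity of $V(\ID)$. So again the unitary is unchanged. By Lemma~\ref{lem:poset}, it is independent of the dissection. Equivariance for an interval follows from (N1) and the use of dissections that miss a given subinterval.

In general, we may assume that $\Sigma$ is connected. Order the components of $\Sigma_1\sqcup\Sigma_2$ so that the first has a boundary point outside $M$, and each later one meets the union of its predecessors. Each such union is connected and has a boundary point outside $M$. We can therefore attach the components one at a time, by the case already treated. This exhibits $V(\Sigma)$ as the graph fusion of their Hilbert spaces, which is $V(\Sigma_1)\boxtimes_{\cala(M)}V(\Sigma_2)$.
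\end{proof}

For associativity, consider $\Sigma_1\cup_M\Sigma_2\cup_N\Sigma_3$, where $M$, $M\sqcup N$, and $N$ are admissible in the three surfaces. Choose an $(M\sqcup N)$-dissection of $\Sigma_2$. The stretching in \eqref{eq:collar} for $M$ can be performed within the annular cells around $M$, and those are disjoint from the annular cells around $N$. The two gluings thus involve different factors of a graph fusion, and can be performed in either order.

\subsection{Capping off a circle}

\begin{theorem}\label{thm:sharp}
The vacuum sector of a positive energy net is a normal $\cala(S^1)$-module if and only if the net has finite index.
\end{theorem}

\begin{proof}
A net of finite index is strongly additive \cite{LX}, and all its sectors are normal $\cala(S^1)$-modules \cite[Sec.~1.B]{BDH2}.

Conversely, suppose that $H_0$ is a normal module. Then $\bfB(H_0)$ is a direct summand of $Q_0$. By Theorem~\ref{thm:annulus}, $H$ contains the sector $H_0\otimes H_0$. Let $\psi$ be the state that its vacuum vector induces on $\calm$.

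Let $g\in G$ be a dilation of $I$, or a translation that maps $I=[0,\infty]$ into itself. We claim that $\psi\circ\Ad U(g)=\psi$ on $\calm$. Extend the action of $g$ on $\tilde S$ to a homeomorphism of $a$, and restrict it to $a_K$. Extend this restriction across the complementary disc to a homeomorphism $k$ of $\IA$ that equals $g$ on both circles. By naturality, $\Ad V(k)=\Ad U(g)$ on $\calm_K$. As $V(k)$ is a product of local unitaries, it preserves $H_0\otimes H_0$. There it implements $g$ on both factors, so it fixes the vacuum vector up to phase. This proves the claim on each $\calm_K$, and their union is dense in $\calm$ by the continuity of $U$.

Let $\tau_s=\Ad U(s)$, $s\ge0$, be the translations. The commutant of $\bigcap_s\tau_s(\calm)$ contains the algebras of two complementary halves of $\tilde S$. By (N4), an element of $\calm$ fixed by all $\tau_s$ is therefore a scalar.

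Let $e$ be the support of $\psi$. Invariance gives $eU(s)(1-e)=0$ for $s\ge0$, and then for all $s$, by the positivity of the generator. So $e$ is fixed by translations, and $\psi$ is faithful. If $x$ is in the centralizer of $\chi$, then dilation invariance gives
\[
\|\tau_s(x)-x\|_\psi=\|\tau_{e^{-2\pi t}s}(x)-x\|_\psi\longrightarrow0\qquad(t\to\infty),
\]
so $x$ is a scalar. By the Pedersen--Takesaki theorem \cite[Ch.~VIII]{Tak}, the $\sigma^\chi$-invariant state $\psi$ has a density with respect to $\chi$ that is affiliated with the centralizer. Hence $\chi$ is finite, and $T_I$ is a multiple of a conditional expectation.

Since $D_{I'}=D_I^{-1}$, the operator valued weight dual to $T_I$ is $T_{I'}$. By M\"obius covariance, it is bounded too. This is the definition of finite index for $\caln_I\subset\calm_I$ \cite{Kos}.
\end{proof}

\section{Modularity}

We describe sectors by localized endomorphisms, with their usual braiding \cite{GF}. Let $K_1$, $K$, $K_3$ be disjoint subintervals of $\inte I$, in this order. Let $\sigma$ be localized in $K_1$, and let $u\in\cala(I)$ be a unitary such that $\Ad u\circ\sigma$ is localized in $K_3$. If $\gamma$ is localized in $K$, then the braiding of $\gamma$ with $\sigma$ and the reverse braiding are $u^*\gamma(u)$ and $1$, in some order. So if $\sigma$ is \emph{transparent}, meaning that the two braidings with every sector agree, then $\gamma(u)=u$.

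It is enough to test transparency against one sector, the annulus. It plays the role of the canonical endomorphism in \cite{KLM,LX}.

\begin{lemma}\label{lem:gamma}
There are consecutive intervals $J_1,J_2,J_3$ with union $I$ and with $J_2\subset K$, and a sector $\gamma$ localized in $K$, such that $\gamma(\cala(I))\subset\cala(J_1)\vee\cala(J_3)$.
\end{lemma}

\begin{proof}
Use the unitary $v\boxtimes1$ from the proof of Lemma~\ref{lem:key} to transport the $S_0$-sector structure of $H$ to $V(b)$. We saw there that $\cala(K')$ then acts through the component of $(jp)^{-1}K'\subset\dd b$ that contains $b\cap S_0$. The algebra $\cala(I)\subset\calm$ commutes with $\calm'$, which acts on $V(b)$ as the commutant of the algebra of the sides of $b$. So $\cala(I)$ is mapped into the algebra of the sides. Extend the identification of $K'$ with that component to a diffeomorphism $S^1\to\dd b$, and use it to identify $V(b)$ with $H_0$. This gives $\gamma$, with $J_1$ and $J_3$ the preimages of the sides.
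\end{proof}

The remaining step is a standard use of the split property; compare \cite{Mue}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\sigma$ be transparent, with $u$ as above. By Lemma~\ref{lem:gamma},
\[
u=\gamma(u)\,\in\,\cala(J_1)\,\bar\otimes\,\cala(J_3).
\]
Let $J_1^+$ be an interval that contains $J_1$ in its interior and misses $J_3$. For $x\in\cala(J_1^+)$, we have $\sigma(x)\in\cala(J_1^+)$ and $u\sigma(x)=xu$. Hence every slice $s=(\mathrm{id}\otimes\phi)(u)$, with $\phi\in\cala(J_3)_*$, satisfies $s\sigma(x)=xs$. The same equation holds for $x\in\cala(J_1')$, because $s\in\cala(J_1)$ and $\sigma(x)=x$. The interiors of $J_1^+$ and $J_1'$ cover the circle. By (N1), $s$ is an intertwiner from $\sigma$ to the vacuum sector.

The projection $e\in\cala(J_1)$ onto the common kernel of the slices satisfies $u(e\otimes1)=0$, so $e=0$. Thus $\sigma$ embeds in a multiple of the vacuum sector, and is itself such a multiple.
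\end{proof}

\end{document}
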